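\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{nt}{Remark}[section]
\newcommand{\oo}{\mathcal O}
\newcommand{\ff}{\mathcal F}
\newcommand{\g}{\mathcal G}
\newcommand{\qq}{\mathcal Q}
\newcommand{\jj}{\mathcal J}
\newcommand{\LL}{\mathcal L}
\newcommand{\NN}{\mathcal N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\DD}{\mathsf D}
\newcommand{\EE}{\mathsf E}
\newcommand{\ba}{\mathbf a}
\newcommand{\dg}{\rightsquigarrow}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\CC}{CC}

\begin{document}
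\title{Quintets of arbitrary curves, determinant line bundles and central extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the actions of central extensions of the group ind-scheme of the formal punctured disc on line bundles on the moduli stack of all quintets. The curves may be non-reduced or disconnected and may have embedded points, and the base is any ring with connected spectrum. Modulo line bundles from the base, the actions form a free Abelian group of rank three, generated by determinants of cohomology. The three Deligne pairings which Osipov studied for reduced or smooth curves extend to this stack, the same central extensions act on them, and they generate a subgroup of index $24$. For the proof we determine all functions and all rotation-equivariant line bundles on the stack.
\end{abstract}

\section{Introduction}

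Recall that a quintet $(C,p,\ff,t,e)$ over a ring $A$ consists of a family of curves $C\to\Spec A$, a section $p$ in its smooth locus, a line bundle $\ff$ on $C$, a formal parameter $t$ at $p$ and a formal trivialization $e$ of $\ff$ at $p$. Let $\g(A)$ be the semidirect product of $A((t))^*$ and the group of continuous $A$-automorphisms of $A((t))$. The group ind-scheme $\g$ acts on quintets by regluing at $p$. On a natural line bundle on the moduli stack, usually only a central extension of $\g$ by $\Gm$ acts. One wants to know which extensions act on which line bundles, and in how many ways.

In \cite[Theorem~3.1]{O2} Osipov proved reciprocity laws for flat proper families with geometrically reduced equidimensional fibres. His main application, \cite[Theorem~7.1]{O2}, says that the extensions given by three explicit $2$-cocycles
\begin{equation}\label{three}
\langle\Lambda,\Lambda\rangle,\qquad \langle\Lambda,\Omega\rangle,\qquad \langle\Omega,\Omega\rangle
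\end{equation}
act on the Deligne pairings $\langle\ff,\ff\rangle$, $\langle\ff,\Omega_{C/A}\rangle$, $\langle\Omega_{C/A},\Omega_{C/A}\rangle$. The first action is constructed on the stack $\widetilde{\mathcal M}$ of quintets with such fibres, and the other two on the stack $\widetilde{\mathcal M}_{\rm sm}$ of smooth quintets. For integral fibres, the action of the determinant central extension $\DD$ on $\det R\Gamma(C,\ff)$ was constructed in \cite{O1}.

We answer the question completely on the stack $\qq$ of quintets in which $C$ is \emph{any} flat, proper, finitely presented family with fibres of dimension~$1$. Let $\qq_\chi\subset\qq$ be the part where $\chi(\oo_C)=\chi$, and let $\qq_{\chi,d}\subset\qq_\chi$ be the part where $\deg\ff=d$. Put $\lambda_n=\det R\Gamma(C,\ff^{\otimes n})$, and let $\DD_n$ be the pullback of $\DD$ under the endomorphism $(h,\varphi)\mapsto(h^n,\varphi)$ of $\g$. For $\ba=(a_{-1},a_0,a_1)\in\Z^3$ put
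$$
\lambda^{\ba}=\lambda_{-1}^{a_{-1}}\lambda_0^{a_0}\lambda_1^{a_1},\qquad
\DD^{\ba}=\DD_{-1}^{a_{-1}}\DD_0^{a_0}\DD_1^{a_1}.
$$
In Theorem~\ref{main} we prove the following for every $\chi$, over every ring $R$ with connected spectrum.
\begin{itemize}
\item The extension $\DD^{\ba}$ acts on $\lambda^{\ba}$. Up to isomorphism and a factor from $\Pic(R)$, \emph{every action of a central extension of $\g$ on a line bundle on $\qq_\chi$ is one of these}, for a unique $\ba$.
\item The extensions \eqref{three} act on line bundles on the whole of $\qq_\chi$ which extend the three Deligne pairings. These actions generate a subgroup of index $24$ in $\Z^3$.
\end{itemize}
In particular, a line bundle determines both the extension and the action. We also record that the reciprocity laws need neither reducedness nor equidimensionality (Proposition~\ref{recip}).

The classification rests on two global results. By Theorem~\ref{functions}, every function on $\qq_{\chi,d}$ is constant. By Theorem~\ref{picard}, every line bundle on $\qq_{\chi,d}$ that can be linearized for the rescalings of $t$ is some $\lambda^{\ba}$, up to $\Pic(R)$.

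For smooth complex curves of large genus, Arbarello, De Concini, Kac and Procesi \cite{ADKP} identified the second cohomology of the Lie algebra of $\g$ with that of a moduli space of quintets; see also \cite{BS}. Picard groups of universal Picard stacks of smooth curves were computed in \cite{MV,FV}. These results do not control $\qq$, which has components containing no smooth curve, and we do not use them.

Instead we join curves by $\Gm$-equivariant degenerations, along which a line bundle is canonically constant. The degenerations themselves are known. They are the deformation to the normal cone, the degeneration of a finite algebra to a square-zero extension \cite{Poo,HJNTY}, and the degeneration to the cone over a divisor \cite{Pin}, which Polishchuk \cite{Pol} applied to reduced curves with a nonspecial divisor. The passage from constancy of functions to uniqueness of the extension follows Mumford's construction of theta groups.

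\medskip
{\bf Organization of the paper.}
In Section~\ref{s2} we construct the actions and prove the reciprocity laws. In Section~\ref{s3} we describe the degenerations. Sections~\ref{s4} and~\ref{s5} treat functions and line bundles on $\qq_{\chi,d}$. In Section~\ref{s6} we classify the actions.

\medskip
{\bf Notation and terminology.}
Rings are commutative. A \emph{curve} over $A$ is a flat, proper, finitely presented $A$-scheme with fibres of dimension $1$; embedded and isolated points are allowed. The \emph{type} of $(C,\ff)$ is $(\chi,d)$, where $\chi=\chi(\oo_C)$ and $d=\chi(\ff)-\chi(\oo_C)$ on the fibres. The stack of all $(C,\ff)$ of type $\tau$ is denoted by $\jj_\tau$. It has an object over $\Z$, namely a disjoint union of $(\PP^1,\oo(d))$, points and plane quartics.

A \emph{divisor} is a relative effective Cartier divisor. A divisor $P$ is \emph{positive} if on every fibre $\oo(P)$ is ample and $H^1(\oo(P))=0$. Then $H^0(C,\oo(P))$ is finite projective and commutes with base change, and $P+D$ is positive for every divisor $D$.

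``Locally'' means \'etale locally on $\Spec A$. A curve is locally projective \cite[Tag~0E6F]{St}. A globally generated line bundle locally has a section whose zero scheme is a divisor disjoint from any given divisors. Indeed, over a strict henselization one only has to avoid finitely many points of the closed fibre, including its associated points.

A function (a line bundle) on a stack over $R$ assigns to each object over an $R$-algebra $A$ an element of $A$ (an invertible $A$-module), compatibly with isomorphisms and base change. A function is \emph{constant} if it comes from $R$. We write $\LL\approx\LL'$ if $\LL\simeq\LL'\otimes_R I$ for some $I\in\Pic(R)$. As in \cite{O1,O2}, a central extension is an extension by $\Gm$ given by a $2$-cocycle. Its action on a line bundle must lift the action of $\g$, with $\Gm$ acting by multiplication.

\section{Determinant central extensions and reciprocity laws}\label{s2}

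\subsection{The group ind-scheme $\g$}

We use the following facts from \cite[\S~2]{O1}. The group $\g(A)$ acts on $A((t))$ by $(h,\varphi)f=h\varphi(f)$. We have $\g=\g^0\rtimes\underline{\Z}$, where $\underline\Z$ is generated by $(t,1)$. Let $\g_+$ be the subgroup where $h\in A[[t]]^*$ and $\varphi(t)\in A[[t]]$. Let $\g_-$ be the subgroup where $h-1$ and $\varphi(t)-t$ lie in $t^{-1}A[t^{-1}]$ and have nilpotent coefficients. Multiplication $\g_-\times\g_+\to\g^0$ is an isomorphism of ind-schemes. These ind-schemes are ind-flat over $\Z$, and the coefficients of $h$ and $\varphi(t)$ are coordinates on them.

Let $\T\simeq\Gm$ be the subgroup of \emph{rotations} $(1,\,t\mapsto vt)$. It acts on quintets by rescaling $t$.

\begin{lemma}\label{char}
Over any ring the following hold.
\begin{enumerate}
\item Functions on $\g_-$ invariant under conjugation by $\T$ are constant, and all characters of $\g_+$ and $\g^0$ are trivial.
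\item A splitting over $\g^0$ of a central extension of $\g$ extends to $\g$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. For conjugation by $\T$, the coefficients of $t^i$ in $h$ and of $t^{i+1}$ in $\varphi(t)$ have weight $i$. Hence invariant functions, and in particular characters, are constant on three subgroups: $\g_-$, the translations $t\mapsto t+a$ with $a$ nilpotent, and the subgroup where $h\equiv1\bmod t$ and $\varphi(t)\equiv t\bmod t^2$. So a character of $\g_+$ is locally of the form $h(0)^m\varphi(t)'(0)^n$. Conjugating $h=1+t$ by a translation gives $(1+a)^m=1$. Substituting $t+a$ into $t/(1-t)$ gives $(1-a)^{-2n}=1$. These are identities of power series in $a$, so $m=n=0$.

2. By item 1 the splitting is unique. Hence it is normalized by a lift of $(t,1)$, and the powers of this lift extend it.
\end{proof}

\subsection{Determinant central extensions}

By a lattice we mean a $c$-lattice in $A((t))$, and $\det(L\mid L')$ is the relative determinant, equal to $\det(L'/L)$ when $L\subset L'$; see \cite[\S~3]{O2}. The extension $\DD$ consists of the pairs $(g,s)$, where $s$ generates $\det(gA[[t]]\mid A[[t]])$. The cocycles \eqref{three} are built from the $1$-cocycles $\Lambda(h,\varphi)=h$, $\Omega(h,\varphi)=\varphi(t)'$ and the Contou-Carr\`ere symbol:
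$$
\langle\mu_1,\mu_2\rangle(g_1,g_2)=\CC\bigl(\mu_1(g_1),\varphi_1(\mu_2(g_2))\bigr),\qquad g_i=(h_i,\varphi_i).
$$
The main theorem of \cite{O1} (see \S~1.5 there) is the equality
\begin{equation}\label{lrr}
\DD^{12}=\langle\Lambda,\Lambda\rangle^6\langle\Lambda,\Omega\rangle^{-6}\langle\Omega,\Omega\rangle
\quad\text{in } H^2(\g_\Q,\mathbb G_{m,\Q}).
\end{equation}
We need the following consequence over $\Z$.

\begin{prop}\label{cocycles}
In $H^2(\g,\Gm)$ we have
$$
\langle\Lambda,\Lambda\rangle=\DD_{-1}\DD_0^{-2}\DD_1,\qquad
\langle\Lambda,\Omega\rangle=\DD_{-1}\DD_1^{-1},\qquad
\langle\Omega,\Omega\rangle=\DD_0^{12}.
$$
\end{prop}
\begin{proof}
Let $\EE$ be the quotient of the two sides of one of these equalities. Pulling \eqref{lrr} back gives $\DD_n^{12}=\langle\Lambda,\Lambda\rangle^{6n^2}\langle\Lambda,\Omega\rangle^{-6n}\langle\Omega,\Omega\rangle$ over $\Q$. So $\EE^{12}$ splits over $\Q$.

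The cocycles \eqref{three} equal $1$ on $\g_+$ and on $\g_-\rtimes\T$, by the explicit formula for $\CC$ in \cite[\S~2.2]{O2}. The $\DD_n$ split over these subgroups too. Indeed, the first preserves $A[[t]]$. The second preserves $H=t^{-1}A[t^{-1}]$, and for lattices $L_1,L_2$ complementary to $H$ the isomorphisms $L/L_i\simeq H\cap L$, with $L$ a large lattice, trivialize $\det(L_1\mid L_2)$ transitively.

Thus $\EE$ has splittings $\sigma_+$ and $\sigma_-$ over the two subgroups. Let $c$ be the cocycle of the section $g_-g_+\mapsto\sigma_-(g_-)\sigma_+(g_+)$ over $\g^0$. By Lemma~\ref{char}, a splitting of $\EE^{12}$ over $\Q$ agrees with $\sigma_\pm^{12}$ on $\g_\pm$. Hence $c^{12}=1$ over $\Q$. Since $\g^0_\Q\times\g^0_\Q$ is connected and $c(1,1)=1$, we get $c=1$ over $\Q$, and then over $\Z$ by ind-flatness. Now apply item 2 of Lemma~\ref{char}.
\end{proof}

\subsection{Determinant line bundles and reciprocity laws}

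An element $g=(h,\varphi)$ leaves $C\setminus p$ and $\ff|_{C\setminus p}$ unchanged. It composes the Laurent expansions of functions with $\varphi$, and those of sections with $g$. This preserves flatness, properness, finite presentation, the fibres of $C$ and the invertibility of $\ff$; see \cite[\S~5 and the proof of Prop.~6.1]{O2}. So $\g$ acts on $\qq_\chi$. The subgroup $\g^0$ preserves $d$, and $(t,1)$ raises it by one.

\begin{prop}\label{exist}
The extension $\DD^{\ba}$ acts on the line bundle $\lambda^{\ba}$ on $\qq$.
\end{prop}
\begin{proof}
The map $(\ff,e)\mapsto(\ff^{\otimes n},e^{\otimes n})$ intertwines $(h,\varphi)$ with $(h^n,\varphi)$, so it suffices to treat $\DD$ and $\lambda_1$. Localizing $A$, choose an affine open $U\supset p$ and a finite affine cover of $C\setminus p$ which includes $U\setminus p$. For a lattice $L$, define a subcomplex $\check C_L$ of the \v Cech complex of $\ff|_{C\setminus p}$ by replacing the term $\ff(U\setminus p)$ in degree $0$ with the sections whose expansion lies in $L$.

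The complex $\check C_{A[[t]]}$ computes $R\Gamma(C,\ff)$, so it is perfect. The complex $\check C_{g^{-1}A[[t]]}$ computes the cohomology for the quintet $g(q)$. For $L\subset L'$ we have $\check C_{L'}/\check C_L=L'/L$, because expansions are dense in $A((t))$. By \cite{KM} we obtain isomorphisms
$$
\det\check C_L\otimes\det(L\mid L')\simeq\det\check C_{L'}
$$
for all $L,L'$. They are transitive and compatible with base change and with refinements of the cover. Therefore a generator of $\det(gA[[t]]\mid A[[t]])\simeq\det(A[[t]]\mid g^{-1}A[[t]])$ gives an isomorphism $\lambda_1(q)\to\lambda_1(g(q))$. Transitivity says that this is an action.
\end{proof}

For a divisor $D\subset C$, let $\hat\oo_{C,D}\subset\mathcal K_{C,D}$ be the rings of functions on its formal and punctured formal neighbourhoods. Let $(f,g)_D$ be the commutator of the homomorphism $f\mapsto\det(\hat\oo_{C,D}\mid f\hat\oo_{C,D})$ from $\mathcal K_{C,D}^*$ to graded lines \cite[\S~3.2]{O2}. The next proof is that of \cite{O2}, with determinants of perfect complexes replacing ampleness; compare \cite{Duc,EF}.

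\begin{prop}\label{recip}
Let $C$ be any curve over $A$, let $D_1,\dots,D_n$ be disjoint divisors, and let $f,g$ be invertible functions on their complement. Then $\prod_i(f,g)_{D_i}=1$.
\end{prop}
\begin{proof}
Put $D=\sum D_i$. Since $\mathcal K_{C,D}=\prod\mathcal K_{C,D_i}$, the product equals $(f,g)_D$. For large $m$ the invertible sheaf $f\oo_C$ lies in $\oo(mD)$, and the quotient is the quotient of the corresponding lattices in $\mathcal K_{C,D}$. As above, this gives an isomorphism of graded lines
$$
\det(\hat\oo_{C,D}\mid f\hat\oo_{C,D})\simeq\det R\Gamma(\oo_C)^{-1}\otimes\det R\Gamma(f\oo_C).
$$
Multiplication by $f$ trivializes the right side, compatibly with products of functions. So the homomorphism is trivial on $\oo(C\setminus D)^*$, and so is its commutator.
\end{proof}

By \cite[Prop.~3.2]{O2}, it follows that the Weil and Contou-Carr\`ere reciprocity laws in items 3 and 4 of \cite[Theorem~3.1]{O2} hold for every curve.

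\section{Degenerations of curves}\label{s3}

\subsection{Homotopies}

A \emph{degeneration} $X\dg X'$ in a stack is a $\Gm$-equivariant object over $A[s]$, where $s$ has weight $1$, with fibre $X$ at $s=1$ and $X'$ at $s=0$. A \emph{homotopy} $X\sim X'$ is a chain of degenerations taken in either direction.

\begin{lemma}\label{theta}
A function takes equal values on homotopic objects. For a line bundle $\LL$, a homotopy induces an isomorphism $\LL(X)\simeq\LL(X')$, compatible with base change and with isomorphisms of homotopies.
\end{lemma}
\begin{proof}
An invariant element of $A[s]$ lies in $A$. For a graded invertible $A[s]$-module $L$, the module $L/sL$ lies locally in a single degree $m$. By the graded Nakayama lemma $L=L_m\otimes_AA[s]$, so both fibres equal $L_m$.
\end{proof}

All constructions below commute with base change. Their finite presentation follows by Noetherian approximation.

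Let $X\to Y$ be a finite morphism of flat, proper, finitely presented $A$-schemes. Let $\oo_Y=F_0\subset\dots\subset F_r=\oo_X$ be a filtration by finitely presented $\oo_Y$-modules, with $F_iF_j\subset F_{i+j}$ and with $A$-flat quotients. The Rees algebra $\bigoplus F_is^i$ gives a degeneration of $X$, over $Y$, to the spectrum of the associated graded algebra. Line bundles on $Y$ pull back to it. For $r=1$ we write it as
\begin{equation}\label{rees}
X\dg Y\oplus M,\qquad M=\oo_X/\oo_Y,
\end{equation}
where $Y\oplus M$ is the trivial square-zero extension. For example, $B\dg A\oplus B/A$ for a finite locally free $A$-algebra $B$ of positive rank.

\subsection{Splitting off a divisor}

Suppose $\Gm^k$ acts on a scheme with a line bundle $Z$ over $\Z$. Let $B$ be a finite locally free $A$-algebra with invertible modules $N_1,\dots,N_k$. We denote by $Z[B;N_1,\dots,N_k]$ the corresponding twisted form of $Z\otimes B$, regarded over $A$, and by $Z[B]$ the untwisted form. Thus $\PP^1[B;N]$ is the projective completion of the line bundle $N$.

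Take two copies of $\PP^1_\Z$. Glue the points $0,\infty$ of the first and the point $\infty$ of the second transversally into one point $o$, and call the result $W$. Then $\chi(\oo_W)=0$. Let $w$ be the coordinate on the second line, let $p_0$ be its zero, and put $q_W=(W,p_0,\oo_W,w,1)$. The group $\Gm^2$ acts on $(W,\oo(p_0))$: the first factor scales both coordinates, and the second scales the line bundle.

\begin{lemma}\label{split}
\begin{enumerate}
\item For a divisor $D=\Spec B$ on $C$, with $N=\oo(D)|_D$, there is a functorial homotopy
$$(C,\ff(D))\sim(C,\ff)\sqcup(W,\oo(p_0))[B;N,\ff|_D].$$
\item For $q=(C,p,\ff,t,e)$ there is a functorial homotopy $q\sim(C,\ff)\sqcup q_W$ in the quotient stack $\qq/\T$.
\end{enumerate}
\end{lemma}
\begin{proof}
Blow up $D\times0$ in $C\times\mathbb A^1$. If $z$ is a local equation of $D$, the blow-up is given by $zT_0=sT_1$ in a $\PP^1$-bundle. This equation is a non-zero divisor on every fibre, so the family is flat. The equation $T_1=0$ defines a divisor isomorphic to $D\times\mathbb A^1$, which we call the moving divisor. We obtain a degeneration of $C$ to $C\cup_D\PP^1[B;N]$, glued along the section at infinity, in which $D$ moves to the zero section.

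Repeat this with the new divisor. We get a curve $C_2$, which is $C$ with a chain of two copies of $\PP^1[B;N]$ attached. Let $Y$ be obtained from $C\sqcup W[B;N]$ by gluing $D$ to $o$. The same $Y$ is obtained from $C_2$ by gluing its two junctions together. In both cases the quotient of structure sheaves is $\oo_D$. So \eqref{rees} gives
$$C_2\dg Y\oplus\oo_D,\qquad C\sqcup W[B;N]\dg Y\oplus\oo_D.$$
All four families map to $C$ and carry the moving divisor. For item 1, take the pullback of $\ff$ twisted by this divisor.

For item 2 take $D=p$ and pull back $\ff$ and $e$. On a blow-up use the formal parameter $t/s$, which is equivariant up to rotation. At $s=0$ it becomes a linear coordinate on the new line, and $e$ becomes a constant section there. The last two families are constant near the marked point.
\end{proof}

\subsection{Cones}

For $B$ and $N$ as above put $S'=A\oplus\bigoplus_{m\ge2}N^{\otimes m}$ and $K(B,N)=\Proj S'[w]$, where $\deg w=1$. This curve has the divisor $\{w=0\}=\Spec B$ and a section, its vertex.

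\begin{lemma}\label{cone}
Let $P=\Spec B$ be a positive divisor on $C$. Put $N=\oo(P)|_P$ and $V=H^0(C,\oo(P))/A$. There is a functorial homotopy
$$(C,P)\sim(K(B,N)\oplus V,\,P),$$
where $V$ is placed at the vertex. Along it the divisor stays positive and is constant as a scheme.
\end{lemma}
\begin{proof}
Let $\Gamma=A\oplus\bigoplus_{m\ge1}H^0(C,\oo(mP))$, so that $C=\Proj\Gamma$, and let $z\in\Gamma_1$ be the equation of $P$. By positivity,
$$S=\Gamma/z\Gamma=A\oplus V\oplus N^{\otimes2}\oplus N^{\otimes3}\oplus\cdots,$$
with finite projective terms. The family $\Proj\Gamma[s,w]/(z-sw)$ is flat over $A[s]$, since $z-sw$ is a non-zero divisor on the fibres. It degenerates $C$ to $\Proj S[w]$. Near $w=0$ it is the hypersurface $z=sw$ in the total space of $\oo(P)$, and $w=0$ is the divisor $P\times\mathbb A^1$. Next, $S/S'=V$ is killed by $S'_{>0}$, so \eqref{rees} degenerates $\Proj S[w]$ to $K(B,N)\oplus V$.

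Positivity is an open condition, so for a degeneration it is enough to check it at $s=0$. On the fibres of $K(B,N)\oplus V$ the divisor is ample, and $h^0(\oo(P))=1+\operatorname{rk}V=\chi(\oo(P))$. Hence $h^1(\oo(P))=0$.
\end{proof}

\begin{prop}\label{conn}
Over any ring $R$, all functions on each of the following stacks are constant.
\begin{enumerate}
\item Curves with given $\chi$ and with disjoint divisors $D_1,\dots,D_k$ of given degrees whose sum is positive.
\item Objects of $\jj_\tau$ with disjoint divisors $D_1,\dots,D_k$ of given degrees, where $k\ge0$.
\item Curves with $\chi=1$ and a map $f\colon C\to\PP^1$ for which $f^*(0)$ and $f^*(\infty)$ are positive divisors of given degree $n$.
\end{enumerate}
In the first two stacks any two objects are locally homotopic.
\end{prop}
\begin{proof}
1. Apply Lemma~\ref{cone} to $\sum D_i$, and trivialize $N$ and $V$ locally. Then degenerate the algebra of each non-empty $D_i$ to a square-zero extension of $A$, and choose a basis of its ideal. The resulting object is defined over $\Z$ and depends only on the numerical data.

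2. Given two objects, locally choose ample line bundles on their curves. After taking powers these have the same degree. Using a common large power, write the line bundle of each object as $\oo(E_+-E_-)$, where $E_-$ is positive and $E_+,E_-,D_1,\dots,D_k$ are disjoint. The degrees of $E_\pm$ agree for the two objects, so item 1 applies.

3. The map $f$ is finite, and it is surjective on fibres. So $M=f_*\oo_C/\oo_{\PP^1}$ is flat over $A$, and $C\dg\PP^1\oplus M$ within our stack. The sheaf $M$ is locally free of rank $n-1$ near $0$ and $\infty$. On fibres $\chi(M)=0$ and $H^1(M(1))=0$. The resolution of the diagonal of $\PP^1$ gives an exact sequence
$$0\to H^0(M(1))\otimes\oo(-3)\to H^0(M(2))\otimes\oo(-2)\to M\to0,$$
in which the two modules are projective of ranks $n-1$ and $2n-2$. So it suffices to consider the universal cokernel over the open set of matrices of linear forms that are injective at $0$ and $\infty$. There the condition $M\simeq\oo(-1)^{n-1}$ defines an open subset, on which a function on our stack is constant. This open subset of an affine space meets every fibre over $\Spec R$, so it is schematically dense.
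\end{proof}

\section{Functions on the moduli stack of quintets}\label{s4}

\begin{Th}\label{functions}
Over any ring, every function $\phi$ on $\qq_{\chi,d}$ is constant.
\end{Th}
\begin{proof}
For $q\in\qq_{\chi,d}(A)$, let $q(s)$ be the first blow-up family in the proof of item 2 of Lemma~\ref{split}. For invertible $s$ it is $(C,p,\ff,t/s,e)$. We shall show that $\phi(q(s))\in A[s]$ lies in $A$. Then $\phi$ is $\T$-invariant, so $\phi(q)=\phi((C,\ff)\sqcup q_W)$ by Lemma~\ref{split}, and this is constant by Proposition~\ref{conn}.

Fix $k\ge1$ and put $A'=A[s]/(s^k)$. It suffices to degenerate $q(s)\otimes A'$, in $\qq$ and with a new parameter, to a quintet defined over $A$. Localizing $A$, choose an affine open $U\supset p$, an equation $z$ of $p$ on $U$ with $z\equiv t\bmod t^{k+1}$, and a generator $\tilde e$ of $\ff|_U$ with $\tilde e\equiv e\bmod t^k$. Put $O_U=\oo(U)\otimes_AA'$.

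Over $U$, the curve $X$ of $q(s)\otimes A'$ has two charts, with rings
$$O_U[w]/(z-sw)=A'[w]\qquad\text{and}\qquad O=O_U[y]/(zy-s),\quad y=1/w.$$
The marked point lies in the first chart, where the formal parameter is $w$ and $e=\tilde e$. As an $A'$-module,
$$O=A'\oplus zO_U\oplus yA'[y],$$
because this holds modulo $s$ and both sides are flat. For $m\ge k$ put
$$J_m=z^mO_U\oplus y^mA'[y],\qquad O_m=A'\oplus J_m.$$
The two summands of $J_m$ annihilate each other, since $(zy)^k=0$. Hence $O_m$ is a subring, and it is obtained by base change from $A$. The relation $zy=s$ also gives $J_{2k}O\subset J_k$. So $O/O_k$ is a free $A'$-module, with basis $z^j,y^j$ for $0<j<k$, on which $J_{2k}$ acts by zero.

Let $Y$ be the curve obtained from $X$ by replacing $O$ with $O_{2k}$. The line bundle descends to $Y$ by means of $\tilde e$. The filtration $O_{2k}\subset O_k\subset O$ degenerates our quintet to one whose second chart is the square-zero extension
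$$O_{2k}\oplus(J_k/J_{2k})\oplus(O/O_k).$$
This ring is defined over $A$. So are its gluings to $C\setminus p$ and to $\Spec A'[w]$, which are obtained by inverting $z^{2k}$ and $y^{2k}$. So are the line bundle and the formal data. This is the required degeneration.
\end{proof}

\section{Line bundles on the moduli stack of quintets}\label{s5}

From now on we work over a ring $R$ with connected spectrum.

\begin{Th}\label{picard}
Let $\LL$ be a line bundle on $\qq_{\chi,d}$ which admits a $\T$-linearization. Then $\LL\approx\lambda^{\ba}$ for a unique $\ba\in\Z^3$.
\end{Th}

The proof occupies this section. We attach three integers to $\LL$ and show that $\LL\approx\oo$ when they vanish.

\subsection{Removing the marked point}

By a \emph{pair} we mean a curve or a finite locally free scheme, possibly empty, together with a line bundle. Fix objects $X_\tau\in\jj_\tau(\Z)$, with $X_{(0,0)}=(W,\oo_W)$. For a pair $X$ of any type $\tau$ put
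$$\NN(X)=\LL(X\sqcup X_{(\chi,d)-\tau}\sqcup q_W).$$
Applying item 2 of Lemma~\ref{split} twice, we obtain
\begin{equation}\label{LN}
\LL(C,p,\ff,t,e)\simeq\NN(C,\ff).
\end{equation}
Let $\rho(\alpha)\in A^*$ be the scalar by which an automorphism $\alpha$ of $X$ acts on $\NN(X)$.

\begin{lemma}\label{stable}
\begin{enumerate}
\item For a fixed pair $X'$ over $\Z$ we have $\NN(X\sqcup X')\approx\NN(X)$ on $\jj_\tau$.
\item For automorphisms $\alpha,\alpha'$ of any two pairs, $\rho(\alpha\sqcup\alpha')=\rho(\alpha)\rho(\alpha')$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Both sides have the form $\LL(X\sqcup X''\sqcup q_W)$, for two fixed objects $X''$ of the same stack $\jj_{(\chi,d)-\tau}$. By Proposition~\ref{conn} these objects are homotopic locally on $\Spec R$. Divide the quotient of the two sides by its fibre at $X_\tau$. The result has, locally on $\Spec R$, a trivialization equal to $1$ at $X_\tau$. By Proposition~\ref{conn} such a trivialization is unique over any ring, so it descends.

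2. The scalar by which $\alpha$ acts on $\LL(X\sqcup X''\sqcup q_W)$ is a function of $X''$ over the base $A$. By Proposition~\ref{conn} it is constant. Hence $\rho(\alpha\sqcup1)=\rho(\alpha)$.
\end{proof}

\subsection{Curves over finite algebras}

\begin{lemma}\label{finite}
Let $Z$ be a pair over $\Z$ with an action of $\Gm^k$. There are integers $a,b_1,\dots,b_k$ such that for every $n\ge1$ and every $\tau$
$$\NN\bigl(X\sqcup Z[B;N_1,\dots,N_k]\bigr)\approx\NN(X)\otimes(\det B)^a\otimes\bigotimes_i\Nm_{B/A}(N_i)^{b_i}$$
on the stack of all $(X,B,N_1,\dots,N_k)$ with $X\in\jj_\tau$ and $B$ of rank $n$. The same holds for $X=\emptyset$. Here $a$ is the weight of the scaling of $\epsilon$ on $\NN(Z[R[\epsilon]/\epsilon^2])$, and $b_i$ is the weight of the $i$-th factor $\Gm$ on $\NN(Z)$.
\end{lemma}
\begin{proof}
First let all $N_i=B$. Use $B\dg A\oplus V$, where $V=B/A$. The group $GL(V)$ acts on $\NN(X\sqcup Z[A\oplus V])$ by a character $\det^{a_n}$, which is independent of $X$ by Lemma~\ref{stable}. Hence
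$$\NN(X\sqcup Z[B])\simeq\NN(X\sqcup Z[A\oplus A^{n-1}])\otimes(\det V)^{a_n}\approx\NN(X)\otimes(\det B)^{a_n}.$$
Take $B=A[\epsilon]/\epsilon^2\times A^{n-2}$ and scale $\epsilon$. Multiplicativity of $\rho$ gives $a_n=a$ for $n\ge2$. For $n=1$ the exponent is irrelevant.

In general the $N_i$ are locally isomorphic to $B$. So it remains to prove that a unit $\zeta\in B^*$, acting on $Z[B]$ through the $i$-th factor, has $\rho$ equal to $\Nm(\zeta)^{b_i}$. Denote this value of $\rho$ by $u(B,\zeta)$. It is multiplicative in products of algebras.

Let $B'$ be the quotient of $A[x]$ by the characteristic polynomial of $\zeta$; then $x\in B'^*$. The map $B'\to B\times B'$, $x\mapsto(\zeta,x)$, is injective. Its cokernel $M$ is the module $B$, with $x$ acting as $\zeta$. By \eqref{rees} and Lemma~\ref{theta},
$$u(B,\zeta)=u(B'\oplus M,x)\,u(B',x)^{-1}.$$
The right side makes sense for any projective module $M$ of rank $n$ with an automorphism. It is therefore given by a conjugation-invariant function on $GL_{n,R}$. Taking $B=A^n$ shows that this function equals $\det^{b_i}$ on diagonal matrices. The matrices with invertible discriminant are locally diagonalizable and schematically dense, so the function is $\det^{b_i}$.
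\end{proof}

\subsection{Three numerical invariants}

Let $(a,b,c)$ be the integers of Lemma~\ref{finite} for $Z=(W,\oo(p_0))$. Let $\kappa$ be the integer for $Z=(\Spec\Z,\oo)$, $k=0$. They are additive in $\LL$ and vanish on $\Pic(R)$. For $\LL=\lambda_n$ we have
$$(a,b,\kappa)=(n,\ n(n+1)/2,\ 1),$$
since $\chi(W,\oo(np_0))=n$ and the determinant of cohomology of $\oo(np_0)$ on $W[A;N]$ is $N^{n(n+1)/2}$. For $n=-1,0,1$ these vectors form a basis of $\Z^3$. This proves that $\ba$ is unique. After dividing $\LL$ by a suitable $\lambda^{\ba}$, \emph{we may assume that $a=b=\kappa=0$}, and we must show that $\LL\approx\oo$.

By Lemmas~\ref{split} and~\ref{finite}, $\NN(C,\ff(D))\approx\NN(C,\ff)\otimes\Nm(\ff|_D)^c$. Apply this on $\PP^1$, with $x=0$, to $(\ff,D)=(\oo,2x)$, $(\oo,x)$ and $(\oo(x),x)$. The first two cases show that the scaling of the coordinate has the same weight on $\NN(\PP^1,\oo(2x))$ and on $\NN(\PP^1,\oo(x))$. The third then gives $c=0$. Thus
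\begin{equation}\label{beta}
\NN(C,\ff(D))\approx\NN(C,\ff)
\end{equation}
on the stack of all $(C,\ff,D)$ with given numerical data.

\begin{lemma}\label{sigma}
On the stack of curves with $\chi=1$ and a positive divisor $P$ of degree $n\ge2$ we have $\NN(C,\oo(P))\approx\oo$.
\end{lemma}
\begin{proof}
By \eqref{beta} we may replace $\oo(P)$ with $\oo_C$. We omit trivial line bundles from the notation.

Let $K$ be a curve with a section, and let $V$ be a projective module of rank $r\ge2$ placed at this section. We claim that $\NN(K\oplus V)\approx\NN(K)$. Let $B_0=A\oplus A^{r-1}$ be the square-zero algebra, and map $\Spec B_0$ to the section. Then $K\sqcup\Spec B_0\dg K\oplus A^r$, equivariantly for $GL_{r-1}$. Since $\kappa=0$, the character of $GL_r$ on $\NN(K\oplus A^r)$ is trivial on $GL_{r-1}$, hence trivial. Therefore
$$\NN(K\oplus V)\simeq\NN(K\oplus A^r)\simeq\NN(K\sqcup\Spec B_0)\approx\NN(K).$$

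Apply Lemma~\ref{cone} to $(C,P)$, and also to $\PP^1[B;N]$ with its zero section. The cone $K(B,N)$ is the same in both cases, and the ranks of $V$ are $n$ and $2n-1$. By the claim and Lemma~\ref{finite},
$$\NN(C)\approx\NN(K(B,N))\approx\NN(\PP^1[B;N])\approx(\det B)^{a'}\otimes\Nm(N)^{b'},$$
where $a',b'$ do not depend on $n$. Take $C=\PP^1$ and $P=nx$. The scaling of the coordinate has weight $\pm\bigl(a'n(n-1)/2-b'n^2\bigr)$ on the right, while its weight on the left does not depend on $n$. Hence $a'=b'=0$.
\end{proof}

\subsection{Gluing the trivializations}

By \eqref{LN} and item 1 of Lemma~\ref{stable}, it remains to prove that $\NN\approx\oo$ on $\jj_{(1,m)}$. In this subsection all curves have $\chi=1$, and positive divisors have degree at least $2$.

For each $m$, divide $\NN$ on $\jj_{(1,m)}$ by its fibre at $(\PP^1_R,\oo(m))$, so that this fibre acquires a generator $\xi_m$. The factors from $\Pic(R)$ in \eqref{beta} and in Lemma~\ref{sigma} then become trivial, as we see on $\PP^1$. We obtain functorial isomorphisms and generators
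$$\beta_D\colon\NN(C,\ff)\to\NN(C,\ff(D)),\qquad\sigma_P\in\NN(C,\oo(P))\quad(P\text{ positive}),$$
one for each choice of degrees.

We normalize them on $\PP^1$. A binary form $\gamma$ of degree $n\ge1$ with divisor $D$ identifies $\oo(m)(D)$ with $\oo(m+n)$, and then $\beta_D(\xi_m)=u(\gamma)\xi_{m+n}$. Here $u$ is an invertible function on $\mathbb A^{n+1}_R\setminus0$, hence an invertible polynomial. It is homogeneous, because scalar automorphisms of $\oo(m+n)$ act on $\xi_{m+n}$ by a character. So $u$ is constant and this character is trivial. Thus every line bundle on $\PP^1$ has a well-defined generator $\xi$ of its fibre of $\NN$, and after rescaling all $\beta_D$ on $\PP^1$ preserve $\xi$. In the same way we arrange that $\sigma_P=\xi$ for all $P$ on $\PP^1$.

\begin{lemma}\label{rel}
Let $D$ and $E$ be disjoint divisors on $C$.
\begin{enumerate}
\item $\beta_D\beta_E=\beta_E\beta_D$.
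\item If $D+E$ is positive, then $\beta_D\sigma_{D+E}=\sigma_{2D+E}$. Here $E$ may be empty.
\item If $P$ is positive and $\oo(P)$ is globally generated, then every isomorphism $\oo(P)\simeq\oo(P')$ takes $\sigma_P$ to $\sigma_{P'}$.
\item If $P$ is positive and disjoint from $D$, then $\beta_D\sigma_P=\sigma_{P+D}$.
\end{enumerate}
\end{lemma}
\begin{proof}
In items 1 and 2 the ratio of the two sides is a function on the second and on the first stack of Proposition~\ref{conn} respectively. So it is constant, and it equals $1$ on $\PP^1$.

In item 3 we may assume that $P$ and $P'$ are disjoint, by locally choosing a third divisor in the linear system disjoint from both. An isomorphism $\oo(P)\simeq\oo(P')$ is then the same as a map $f\colon C\to\PP^1$ with $f^*(0)=P$ and $f^*(\infty)=P'$. So the ratio is a function on the third stack of Proposition~\ref{conn}, and it equals $1$ as before.

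For item 4, items 1 and 2 give $\beta_P\beta_D\sigma_P=\beta_D\sigma_{2P}$ and $\beta_P\sigma_{P+D}=\sigma_{2P+D}$. Hence the statement for $P$ is equivalent to the statement for $2P$. So we may assume that $\oo(P-D)$, $\oo(P)$ and $\oo(P+D)$ are globally generated. Locally write $\oo(P-D)\simeq\oo(E)$ with $E$ disjoint from $D$. By item 3 the statement becomes item 2.
\end{proof}

Given $(C,\ff)$, locally choose a divisor $D$ and an isomorphism $\ff(D)\simeq\oo(P)$, with $P$ positive and $\oo(P)$ globally generated. By item 3, the generator
$$\eta_D=\beta_D^{-1}\sigma_P\in\NN(C,\ff)$$
depends only on $D$. Let $E$ be another such divisor, with $\ff(E)\simeq\oo(P')$. Suppose that $E$ is disjoint from $D$ and that $\ff(D+E)$ is globally generated. Choose $P$ disjoint from $E$, and $P'$ disjoint from $D$. Then Lemma~\ref{rel} gives
$$\beta_E\beta_D\eta_D=\sigma_{P+E}=\sigma_{P'+D}=\beta_D\beta_E\eta_E=\beta_E\beta_D\eta_E,$$
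so $\eta_D=\eta_E$. Any two choices of $D$ can be compared locally with one sufficiently ample $E$. Hence the $\eta_D$ descend to a functorial generator of $\NN(C,\ff)$. This proves Theorem~\ref{picard}.\qed

\section{Quintets, line bundles and the group ind-scheme $\g$}\label{s6}

\begin{Th}\label{main}
Let $R$ be a ring with connected spectrum and let $\chi\in\Z$. Consider $\g$ and $\qq_\chi$ over $R$.
\begin{enumerate}
\item For $\ba\in\Z^3$ and $I\in\Pic(R)$, the extension $\DD^{\ba}$ acts on $\lambda^{\ba}\otimes I$. Conversely, let a central extension $\EE$ of $\g$ act on a line bundle $\LL$ on $\qq_\chi$. Then, for unique $\ba$ and $I$, there are isomorphisms $\EE\simeq\DD^{\ba}$ and $\LL\simeq\lambda^{\ba}\otimes I$ which identify the two actions.
\item A line bundle on $\qq_{\chi,d}$ extends to a line bundle on $\qq_\chi$ with an action of a central extension of $\g$ if and only if it admits a $\T$-linearization.
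\item The extensions given by $\langle\Lambda,\Lambda\rangle$, $\langle\Lambda,\Omega\rangle$, $\langle\Omega,\Omega\rangle$ act respectively on
$$\lambda_{-1}\lambda_0^{-2}\lambda_1,\qquad\lambda_{-1}\lambda_1^{-1},\qquad\lambda_0^{12}.$$
The first line bundle restricts to $\langle\ff,\ff\rangle$ on $\widetilde{\mathcal M}$. The other two restrict to $\langle\ff,\Omega_{C/A}\rangle$ and $\langle\Omega_{C/A},\Omega_{C/A}\rangle$ on $\widetilde{\mathcal M}_{\rm sm}$. The three vectors $\ba$ generate a subgroup of index $24$ in $\Z^3$.
\end{enumerate}
\end{Th}
\begin{proof}
1. The action is that of Proposition~\ref{exist}. For the converse, we first split $\EE$ over $\T$. Its cocycle there is a unit of $R[x^{\pm1},y^{\pm1}]$, so modulo a nilpotent ideal of $R$ it is a constant times $x^iy^j$. The cocycle identity forces $i=j=0$. Since $H^2(\Gm,M)=0$ for every $R$-module $M$, induction on the order of nilpotency shows that the cocycle is a coboundary.

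So $\LL$ is $\T$-linearized. By Theorem~\ref{picard}, its restriction to $\qq_{\chi,0}$ is $\lambda^{\ba}\otimes I$ for unique $\ba$ and $I$. Divide $\LL$ by $\lambda^{\ba}\otimes I$ and $\EE$ by $\DD^{\ba}$. Now $\LL$ has a generator $\eta$ over $\qq_{\chi,0}$, and we must find a splitting of $\EE$ and an invariant generator of $\LL$.

An element of $\EE(A)$ lying over $\g^0(A)$ multiplies $\eta$ by an invertible function on $\qq_{\chi,0}\otimes A$. By Theorem~\ref{functions} over the ring $A$, this function lies in $A^*$. We obtain a character of $\EE|_{\g^0}$ which is the identity on $\Gm$. Its kernel is a splitting over $\g^0$ that fixes $\eta$. By Lemma~\ref{char} this splitting extends to $\g$. Transport $\eta$ to each $\qq_{\chi,d}$ by $(t,1)^d$. Since $\g^0$ is normal, the resulting generator of $\LL$ is $\g$-invariant.

2. This follows from item 1 and Theorem~\ref{picard}.

3. The actions are given by Propositions~\ref{cocycles} and~\ref{exist}. Write $\lambda(\cdot)=\det R\Gamma(C,\cdot)$. By \cite[Remark~4.1]{O2},
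$$\langle L,M\rangle\simeq\lambda(L\otimes M)\,\lambda(L)^{-1}\lambda(M)^{-1}\lambda(\oo_C).$$
Hence $\langle\ff,\ff\rangle\simeq\langle\ff,\ff^{-1}\rangle^{-1}\simeq\lambda_{-1}\lambda_0^{-2}\lambda_1$. For smooth curves, the same formula and Serre duality give $\langle\ff,\Omega_{C/A}\rangle\simeq\lambda_{-1}\lambda_1^{-1}$. The isomorphism $\langle\Omega_{C/A},\Omega_{C/A}\rangle\simeq\lambda_0^{12}$ is due to Mumford and Deligne \cite[Th\'eor\`eme~9.9]{D}. For disconnected fibres one applies it over the finite \'etale Stein factor and takes the norm. Finally, the determinant of the vectors $(1,-2,1)$, $(1,0,-1)$, $(0,12,0)$ is $24$.
\end{proof}

\begin{nt}
Restricting item 3 gives actions of the same extensions on the same line bundles as in \cite[Theorem~7.1]{O2}. We do not compare them with the explicit formulas given there. The classification itself is false on $\widetilde{\mathcal M}$ and $\widetilde{\mathcal M}_{\rm sm}$. For connected curves of genus $0$ the bundle $\lambda_0$ is trivial, so both the trivial extension and the Virasoro extension $\DD_0$ act on it.
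\end{nt}

\begin{nt}
One cannot obtain item 3 by replacing $\Omega_{C/A}$ with the dualizing sheaf $\omega$. In fact, no non-zero power of $\langle\omega,\omega\rangle=\lambda(\omega^{\otimes2})\lambda_0^{-1}$ extends from nodal curves to a line bundle on $\qq_\chi$ with an action. To see this, take a nodal quintet with a connected component, not containing $p$, which consists of two lines meeting in one point and on which $\ff$ is trivial. The scaling of one line acts trivially on all $\lambda_n$, but with weight $\pm1$ on $\lambda(\omega^{\otimes2})$.
\end{nt}

\end{document}
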